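\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\ko}{\mathcal O}
\newcommand{\ki}{\mathcal I}
\newcommand{\kd}{\mathcal D}
\newcommand{\kw}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bB}{\mathbf B}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\spec}{spec}
\def\contentsname{Summary}

\begin{document}

\title{Universality and undecidability for primitive multiple schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A primitive multiple scheme of multiplicity $n$ on a smooth variety $X$ is a scheme which looks locally like the divisor $nX$ in a smooth variety. Those of multiplicity 2 are called ribbons. The attempt to raise the multiplicity meets a sequence of obstructions, each depending on the choices made before.

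We show that these obstructions are universal. Take any system of polynomial equations in unknown power series, each unknown depending on a prescribed subset of the variables. Its solutions modulo terms of degree $\geq n$, together with some free parameters, classify the primitive multiple schemes of multiplicity $n$ on one smooth projective rational variety, for all $n$ at once. Every system of algebraic partial differential equations can be encoded in this way.

It follows that no algorithm decides whether a ribbon extends to all multiplicities. No algorithm decides either whether a ribbon is a divisor in a smooth projective variety, or in a complex manifold, even when it is known to extend to all multiplicities. In both cases $X$ can be fixed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth connected projective variety over $\C$, of dimension $d$, and let $\bZ_n=\spec(\C[\epsilon]/(\epsilon^n))$. A \emph{primitive multiple scheme} of multiplicity $n$ on $X$ is a scheme $X_n$ with reduced scheme $X$ which is locally isomorphic to $X\times\bZ_n$. The powers of the ideal sheaf $\ki_X$ define subschemes $X=X_1\subset X_2\subset\cdots\subset X_n$, and we say that $X_n$ \emph{extends} each of them. The line bundle $L=\ki_X/\ki_X^2$ is said to be \emph{associated} to $X_n$. If $n=2$, $X_n$ is a \emph{ribbon}.

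The model is the divisor $nX$ in a smooth variety or a complex manifold $V$ of dimension $d+1$ containing $X$. If $X_n$ is isomorphic to this divisor, we say that it \emph{embeds} in $V$. Two basic questions arise for a given $X_n$:
\begin{enumerate}
\item[--] \emph{The extension problem.} Does $X_n$ extend to all multiplicities?
\item[--] \emph{The embedding problem.} Does $X_n$ embed in some $V$?
\end{enumerate}

Primitive multiple curves come from \cite{BF}. Ribbons were classified in \cite{BE}, and primitive multiple curves in \cite{D1}. On a curve the extension is always possible. The theory in arbitrary dimension is due to Dr\'ezet \cite{D2}, and is continued in \cite{D3}, \cite{D4}. He shows that the obstruction to passing from $X_n$ to $X_{n+1}$ lies in $H^2(X,(\Omega_{X_2|X})^*\otimes L^n)$, and he solves the extension problem in two opposite situations. On projective spaces of dimension $\geq2$ there are only two non trivial primitive multiple schemes, and neither extends. On ruled surfaces, for suitable $L$, all the obstruction groups vanish.

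In general infinitely many of these groups are nonzero, and the obstruction at one step depends on all the earlier choices. We prove here that the resulting problem contains arbitrary systems of partial differential equations, and that neither of the two questions has an algorithmic answer.

\medskip
\emph{Notations:} -- We write $t=(t_1,\dots,t_N)$, and $\m$ is the maximal ideal of $\C[[t]]$. For $J\subset\{1,\dots,N\}$ let $t_J=(t_j)_{j\in J}$ and $\m_J=\m\cap\C[[t_J]]$.

-- $\N=\{0,1,2,\dots\}$.

-- A line bundle and its inverse images are denoted by the same letter.

\subsection{Universality}\label{intro1}

A \emph{constrained system} $\Sigma$ consists of subsets $J_1,\dots,J_q$ of $\{1,\dots,N\}$ and of polynomials $F_1,\dots,F_r\in\C[y_1,\dots,y_q]$ without constant term. Let
\[A_n=\prod_{i=1}^q\m_{J_i}/\m_{J_i}^n\ ,\qquad
\Sol_n(\Sigma)=\{f\in A_n\ ;\ F_l(f)\equiv0 \bmod \m^n\ \text{ for all } l\}\ .\]
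A \emph{solution} of $\Sigma$ is an element $f\in\prod_i\m_{J_i}$ such that $F_l(f)=0$ for all $l$.

A primitive multiple scheme is \emph{marked} by $L$ if an isomorphism $\ki_X/\ki_X^2\simeq L$ is given. Isomorphisms of marked schemes must induce the identity on $X$ and on $L$. Let $\Prim_n(X,L)$ be the set of isomorphism classes of marked schemes of multiplicity $n$. Forgetting the marking amounts to dividing by $\C^*$.

\begin{theo}\label{thA}
For every constrained system $\Sigma$ there exist a smooth projective rational variety $X$, a line bundle $L$ on $X$, and bijections
\[\Prim_n(X,L)\ \simeq\ \Sol_n(\Sigma)\times A_n\qquad(n\geq2)\]
under which restriction to a smaller multiplicity corresponds to truncation. All these multiple schemes are projective.
\end{theo}

The variety $X$ is obtained from a toric variety by two blow-ups with smooth centers.

\subsection{Differential equations}\label{intro2}

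A \emph{differential system} $\kd$, with parameter $a$, is a finite set of equations
\[\Phi_l\big(a,t,(\partial^\beta u_i)_{i,\beta}\big)=0\ ,\]
where the $\Phi_l$ are polynomials with rational coefficients, and each unknown $u_i$ is a power series in a prescribed subset of the variables. This subset may be empty, so unknown constants are allowed. Let $\kd_a$ be the system obtained by fixing $a\in\C$. A \emph{solution to order $n$} is a family $(u_i)$ for which all the left hand sides belong to $\m^n$.

\begin{theo}\label{thB}
For every differential system $\kd$ there exist a smooth projective rational variety $X$ and a line bundle $L$, both defined over $\Q$, ribbons $X_2(a)$, $a\in\C$, on $X$ with associated line bundle $L$, and an integer $c\geq0$, with the following properties.
\begin{enumerate}
\item[\bf 1 --] If $\kd_a$ has a solution to order $n\geq2$, then $X_2(a)$ extends to multiplicity $n$. If it has a formal solution, there is an infinite sequence of extensions $X_2(a)\subset X_3\subset X_4\subset\cdots$.
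\item[\bf 2 --] If $X_2(a)$ extends to multiplicity $n+c$, then $\kd_a$ has a solution to order $n$.
\item[\bf 3 --] $X_2(a)$ embeds in a complex manifold if and only if $\kd_a$ has a convergent solution.
\item[\bf 4 --] If $\kd_a$ has a polynomial solution, then $X_2(a)$ embeds in a smooth projective variety.
\end{enumerate}
For $a\in\Q$ the ribbon $X_2(a)$ is defined over $\Q$, and its equations can be computed from $a$.
\end{theo}

\subsection{Undecidability}\label{intro3}

Let $S\subset\N$ be a recursively enumerable set. In each of the next two theorems, $X$ is a smooth projective rational variety over $\Q$ depending only on $S$, and $(X_2(a))_{a\in\N}$ is a computable sequence of ribbons on $X$ with the same associated line bundle.

\begin{theo}\label{thC}
There exist $X$ and $(X_2(a))$ such that $X_2(a)$ extends to all multiplicities if and only if $a\notin S$.

In particular the extension problem is undecidable. If $S$ is not recursive, the greatest multiplicity of an extension of $X_2(a)$, for $a\in S$, is not bounded by any computable function of $a$.
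\end{theo}

\begin{theo}\label{thD}
There exist $X$ and $(X_2(a))$ such that every $X_2(a)$ has an infinite sequence of extensions, and such that
\begin{enumerate}
\item[--] if $a\in S$, $X_2(a)$ embeds in a smooth projective variety,
\item[--] if $a\notin S$, $X_2(a)$ embeds in no complex manifold.
\end{enumerate}
In particular the embedding problem is undecidable, in the algebraic and in the analytic category.
\end{theo}

The varieties obtained have large dimension. We do not know whether either problem is decidable on surfaces.

\subsection{Relations with earlier work}

Theorem \ref{thA} is a statement of the type of Vakil's ``Murphy's law'' \cite{V}. We borrow from that paper the idea of recording incidence conditions by successive blow-ups. Proposition \ref{blow} adapts to multiple schemes the classical results of Kodaira \cite{K} and Horikawa \cite{H} on deformations of blow-ups.

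Ordinary deformations of $X$ correspond to $L=\ko_X$. They are governed by a space of finite dimension, to which Artin's approximation theorem \cite{A1} applies. The new point here is that, when $L$ is not trivial, different centers of blow-up can move with different sets of parameters. This produces the constraints $f_i\in\C[[t_{J_i}]]$.

On the side of power series the facts we need are known. The question of approximation with such constraints was raised by Artin \cite{A2}, and counterexamples were given by Gabrielov \cite{G} and Becker \cite{B}. The way of expressing a derivative by constraints is Becker's (see also \cite{PR}). The undecidability of the existence of formal solutions, and of convergent solutions, of differential equations is in Denef and Lipshitz \cite{DL}. The equations of chapter 6 are of the kind used there.

\subsection{Outline of the paper}

Chapter 2 treats subschemes and blow-ups of primitive multiple schemes. In chapter 3 we construct $X$ and prove theorem \ref{thA}. Chapter 4 relates embeddings to convergent solutions. Theorem \ref{thB} is proved in chapter 5, and theorems \ref{thC} and \ref{thD} in chapter 6.

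\section{Preliminaries}

In this chapter $X$ is a smooth connected projective variety and $L$ a line bundle on $X$.

\subsection{Liftings of subvarieties}\label{lift}

Let $X'$ be a scheme with reduced scheme $X$ and nilradical $\ki$. Suppose that $\ki^n=0$, that $\ki/\ki^2=L$, and that $L^k\to\ki^k/\ki^{k+1}$ is an isomorphism for $k<n$. A local generator $\epsilon$ of $\ki$ makes $X'$ locally flat over $\bZ_n$ with smooth fiber. Hence $X'$ is a primitive multiple scheme. The converse is clear.

Let $W\subset X$ be a smooth closed subvariety. A \emph{lifting} of $W$ in $X_n$ is a closed subscheme $W_n\subset X_n$, locally flat over $\bZ_n$, such that $W_n\cap X=W$. Equivalently, $W_n$ is locally defined by $\operatorname{codim}(W)$ functions whose restrictions to $X$ generate $\ki_W$. Let $N_W$ be the normal bundle of $W$ in $X$.

\begin{lemm}\label{torsor}
Let $k\geq1$ and let $W_k$ be a lifting of $W$ in $X_k\subset X_{k+1}$. The liftings in $X_{k+1}$ which induce $W_k$ exist locally, and form a torsor under the sheaf $N_W\otimes L^k$.
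\end{lemm}

\begin{proof}
Extend local equations of $W_k$ to functions $h_i$ on $X_{k+1}$. The liftings in question are defined by the functions $h_i+\epsilon^kb_i$. Two families $(b_i)$ give the same subscheme if and only if they have the same restriction to $W$.
\end{proof}

\subsection{Blow-ups}

Suppose that all the components of $W$ have codimension $\geq2$. Let $\pi:\widetilde X\to X$ be the blow-up of $W$ and $E$ the exceptional divisor.

Let $W_n$ be a lifting of $W$ in $X_n$. By completing its local equations to a system of coordinates we get, locally, an \'etale morphism $X_n\to\A^d\times\bZ_n$ for which $W_n$ is the inverse image of a linear subspace of $\A^d$. So the blow-up of $W_n$ in $X_n$ is a primitive multiple scheme on $\widetilde X$, with associated line bundle $L$.

\begin{prop}\label{blow}
Blowing up is an equivalence from the groupoid of pairs $(X_n,W_n)$, with $X_n$ marked by $L$ and $W_n$ a lifting of $W$, to the groupoid of primitive multiple schemes of multiplicity $n$ on $\widetilde X$ marked by $L$. It commutes with restriction to smaller multiplicities.
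\end{prop}

\begin{proof}
The last assertion follows from the local description above. We construct the inverse functor. Let $\widetilde X_n$ be a marked scheme on $\widetilde X$.

The sheaf $\ko_{\widetilde X_n}$ is filtered with quotients $L^k$, $0\leq k<n$. Since $\pi_*\ko_{\widetilde X}=\ko_X$ and $R^1\pi_*\ko_{\widetilde X}=0$, the sheaf of rings $\pi_*\ko_{\widetilde X_n}$ is filtered with graded ring $\bigoplus_{k<n}L^k$. It is obtained from $\ko_X$ by successive extensions by coherent ideals of square zero, so it is the structure sheaf of a scheme $X_n$. By \ref{lift} this is a marked primitive multiple scheme on $X$. We have a morphism $\widetilde X_n\to X_n$.

The bundle $N_E$ is $\ko(-1)$ on the fibers of $E\to W$, which are projective spaces of positive dimension. Hence $N_E\otimes L^k$ has no cohomology. By lemma \ref{torsor}, $E$ has a unique lifting $E_n$ in $\widetilde X_n$. It is a Cartier divisor.

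We have $\pi_*\ko(-E)=\ki_W$ and $R^1\pi_*\ko(-E)=0$. So the filtration induced on the ideal $\mathcal J=\pi_*\ko(-E_n)$ of $\ko_{X_n}$ has quotients $\ki_W\otimes L^k$, and $\mathcal J$ defines a lifting $W_n$ of $W$. Since $\ki_W$ generates $\ko(-E)$, Nakayama's lemma shows that $\mathcal J$ generates $\ko(-E_n)$. Hence $\widetilde X_n\to X_n$ factors through the blow-up of $W_n$. The resulting morphism is the identity on $\widetilde X$ and on $L$, so it is an isomorphism.

This construction is functorial. If $\widetilde X_n$ is already the blow-up of a pair $(X_n,W_n)$, then $E_n$ is its exceptional divisor, by uniqueness. The natural maps $\ko_{X_n}\to\pi_*\ko_{\widetilde X_n}$ and $\ki_{W_n}\to\pi_*\ko(-E_n)$ are isomorphisms on the graded pieces, so we recover the pair.
\end{proof}

\subsection{A criterion of rigidity}

The \emph{trivial} marked scheme of multiplicity $n$ is the divisor $nX$ in the total space of $L^*$.

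\begin{lemm}\label{rigid}
Suppose that $H^i(X,L^k)=H^i(X,T_X\otimes L^k)=0$ for $i=0,1$ and all $k\geq1$. Then every primitive multiple scheme on $X$ marked by $L$ is trivial, and has no automorphism other than the identity.
\end{lemm}

\begin{proof}
Let $\mathcal G$ be the sheaf of automorphisms of the trivial marked scheme. Marked schemes are locally trivial, so $\Prim_n(X,L)=H^1(X,\mathcal G)$. By \cite[4.3 and 4.4]{D2}, $\mathcal G$ has a finite filtration by normal subgroups with quotients $T_X\otimes L^k$, $1\leq k\leq n-1$, and $L^k$, $1\leq k\leq n-2$. Locally these quotients correspond to the substitutions $h\mapsto h+\epsilon^kD(h)$, where $D$ is a derivation of $\ko_X$, and $\epsilon\mapsto\epsilon+b\epsilon^{k+1}$. The exact cohomology sequences show that $H^0(X,\mathcal G)$ and $H^1(X,\mathcal G)$ have one element.
\end{proof}

\subsection{The analytic case}\label{analytic}

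The definitions above make sense for complex spaces locally isomorphic to $X\times\bZ_n$. The proofs remain valid, with local isomorphisms in place of \'etale morphisms, and the cohomology groups involved are the same by GAGA.

We will also use the following theorems.
\begin{enumerate}
\item[(i)] (Douady \cite{Do}) The holomorphic maps from $\P_1$ to a complex manifold are parametrized by a complex space, which represents the functor of families of such maps.
\item[(ii)] (Artin \cite{A1}) Let $H$ be a germ of complex space. A formal map $(\C^N,0)\to H$ agrees to any prescribed order with a holomorphic one.
\item[(iii)] (Eakin--Harris \cite{EH}) Let $\psi:(\C^N,0)\to(\C^N,0)$ be holomorphic, with Jacobian determinant not identically zero. If $g$ is a formal power series and $g\circ\psi$ converges, then $g$ converges.
\end{enumerate}

\section{The variety associated to a constrained system}

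Let $\Sigma$ be a constrained system, with the notations of \ref{intro1}.

\subsection{The ambient variety}\label{ambient}

Fix an affine chart $\A^3\subset\P_3$, with origin $0$. Let $e\in H^0(\ko_{\P_3}(2))$ be the square of an equation of the plane at infinity. Let $B=(\P_3)^N$, with points $x=(x_1,\dots,x_N)$, and let $L_j$ be the inverse image of $\ko_{\P_3}(-2)$ by the $j$-th projection. Let
\[p:M=\operatorname{Proj}\operatorname{Sym}(L_1\oplus\cdots\oplus L_N)\longrightarrow B\ ,\qquad L=\ko_M(1)\ .\]
For $m\in\mathbb Z^N$ let $L_{(m)}=\bigotimes_jL_j^{m_j}$ and $|m|=\sum m_j$. For $k\geq0$ we have
\begin{equation}\label{push}
p_*(L^k)=\bigoplus_{m\in\N^N,\ |m|=k}L_{(m)}\ ,
\end{equation}
and the higher direct images vanish.

Let $T$ be the total space of $L^*$ over $M$. On the open set where $x_j\in\A^3$, the generator $e^{-1}$ of $L_j$ gives a section of $L$, hence a function on $T$. We denote this function by $t_j$. Over $(\A^3)^N$ we have
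\begin{equation}\label{chart}
T=(\A^3)^N\times\bB\ ,
\end{equation}
where $\bB$ is the blow-up of the origin in $\spec(\C[t])$. Let $\bB_n\subset\bB$ be $n$ times the exceptional divisor $\P_{N-1}$. Then $H^0(\ko_{\bB_n})=\C[[t]]/\m^n$.

Choose $\delta\geq1$ at least equal to the degrees of the $F_l$, and write $F_l=\sum_\alpha c_{l\alpha}y^\alpha$, where $\alpha$ runs over the nonzero elements of $\{0,\dots,\delta\}^q$. Let $\iota:(\P_1)^q\to\P_\nu$ be the Segre--Veronese embedding, given in affine coordinates by $z_\alpha=y^\alpha$. Let $\Lambda\subset\P_\nu$ be the linear subspace with equations $\sum_\alpha c_{l\alpha}z_\alpha=0$. We put
\[Y=(\P_1)^q\times\P_\nu\ ,\qquad X^0=M\times Y\times\P_1\ \subset\ V^0=T\times Y\times\P_1\ ,\]
and we denote by $s$ the affine coordinate of the last factor. The variety $X^0$ is toric. The divisor $X^0_n=nX^0$ of $V^0$ is the trivial marked scheme on $X^0$.

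\begin{lemm}\label{ambrigid}
The pair $(X^0,L)$ satisfies the hypothesis of lemma \ref{rigid}.
\end{lemm}

\begin{proof}
By the K\"unneth formula it suffices to treat $(M,L)$. For $b\geq1$ we have $H^i(\ko_{\P_3}(-2b))=0$ if $i\leq2$, and $H^i(T_{\P_3}(-2b))=0$ if $i\leq1$. So, if $m\in\mathbb Z^N$ has a positive entry, the K\"unneth formula gives
\[H^i(B,L_{(m)})=0\quad(i\leq2)\ ,\qquad H^i(B,T_B\otimes L_{(m)})=0\quad(i\leq1)\ .\]
Let $k\geq1$. By \eqref{push}, the bundles $L^k$ and $L_j^*\otimes L^{k+1}$ on $M$ have no cohomology in degrees $\leq2$, and $p^*T_B\otimes L^k$ has none in degrees $\leq1$. We conclude with the exact sequences
\[0\to\ko_M\to\bigoplus_jL_j^*\otimes L\to T_{M/B}\to0\ ,\qquad
0\to T_{M/B}\to T_M\to p^*T_B\to0\ .\qedhere\]
\end{proof}

\subsection{Construction of $X$}\label{constr}

Let $\ell,\ell'$ be distinct lines through $0$ in $\P_3$. We define smooth subvarieties of $X^0$, of codimension $\geq2$:
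\begin{align*}
W_0&:\quad x=0,\quad y=0,\quad z=0\ ,\\
W_i&:\quad x_j=0\ \text{ for }j\in J_i,\quad y_i=0,\quad s=i\qquad(1\leq i\leq q)\ ,\\
W_{q+1}&:\quad x\in\ell^N,\quad z=\iota(y),\quad s=q+1\ ,\\
W_{q+2}&:\quad x\in(\ell')^N,\quad z\in\Lambda,\quad s=q+2\ .
\end{align*}
The subvariety $W_0\simeq\P_{N-1}\times\P_1$ will carry the unknowns. The subvarieties $W_1,\dots,W_q$ will impose the constraints, and the last two will impose the equations.

The $W_i$, $i\geq1$, are pairwise disjoint. The scheme $W_0\cap W_i$ is the divisor $s=i$ of $W_0$. Let $X^1$ be the blow-up of $W_1\cup\cdots\cup W_{q+2}$ in $X^0$. Since the center cuts a Cartier divisor on $W_0$, the strict transform $\widetilde W_0\subset X^1$ is isomorphic to $W_0$.

We define $X$ as the blow-up of $\widetilde W_0$ in $X^1$. It is a smooth projective rational variety, and we consider on it the inverse image of $L$.

\subsection{The liftings of the centers}

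All the series below are taken modulo $\m^n$.

\begin{lemm}\label{centers}
The liftings of the $W_i$ in $X^0_n$ are the following, and distinct data give distinct liftings.
\begin{enumerate}
\item[\bf 1 --] For $W_0$: the subschemes
\[x=\xi(t),\quad y=f(t),\quad z=\zeta(t)\ ,\]
where the components of $\xi$, $f$, $\zeta$ belong to $\m$.
\item[\bf 2 --] For $W_i$, $1\leq i\leq q$: the subschemes
\[x_j=\xi_{ij}(t)\ \text{ for }j\in J_i,\quad y_i=\varphi_i(t),\quad s=i+\sigma_i(t)\ ,\]
where $\varphi_i$, $\sigma_i$ and the components of the $\xi_{ij}$ belong to $\m_{J_i}$.
\item[\bf 3 --] For $W_{q+1}$ and $W_{q+2}$: only the subschemes defined by the equations of \ref{constr}.
\end{enumerate}
\end{lemm}

\begin{proof}
The equations in {\bf 2} make sense because the functions $t_j$, $j\in J_i$, are defined in a neighborhood of $W_i$. All the subschemes listed are liftings.

Each center has the form $W=p^{-1}(B')\times Y'$, where $B'=\prod_jB'_j$ is a product of linear subspaces of $\P_3$, and $Y'\subset Y\times\P_1$ is smooth and connected. Its normal bundle is the inverse image of $N'=N_{B'}\oplus N_{Y'}$. By \eqref{push},
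\[H^0(W,N_W\otimes L^k)=\bigoplus_{m\in\N^N,\ |m|=k}H^0(B'\times Y',N'\otimes L_{(m)})\ .\]
Suppose that $m_j>0$ and $\dim(B'_j)>0$ for some $j$. On a line in the factor $B'_j$, the bundle $N'\otimes L_{(m)}$ is a sum of line bundles of degrees $\leq1-2m_j<0$. These lines cover $B'\times Y'$, so the corresponding summand is zero.

For $W_{q+1}$ and $W_{q+2}$ all the $B'_j$ are lines. So the group vanishes for $k\geq1$, and {\bf 3} follows from lemma \ref{torsor}.

For the other centers $N'$ is trivial. Let $J$ be the set of $j$ such that $B'_j$ is a point. It is $J_i$ for $W_i$, and $\{1,\dots,N\}$ for $W_0$. Then $H^0(N_W\otimes L^k)$ consists of the families of $\operatorname{codim}(W)$ homogeneous polynomials of degree $k$ in $t_J$. Such a family acts on the liftings in $X^0_{k+1}$ by addition to the right hand sides of the equations. Now {\bf 1} and {\bf 2} follow from lemma \ref{torsor}, by induction on $n$.
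\end{proof}

Fix liftings $W_{i,n}$ of the $W_i$, $1\leq i\leq q+2$, and let $X^1_n$ be the blow-up of their union in $X^0_n$. We put $\sigma_{q+1}=\sigma_{q+2}=0$.

\begin{lemm}\label{incidence}
The projection $X^1_n\to X^0_n$ identifies the liftings of $\widetilde W_0$ in $X^1_n$ with the liftings $(\xi,f,\zeta)$ of $W_0$ such that, modulo $\m^n$,
\begin{equation}\label{cond}
\xi=0,\qquad \zeta_\alpha=f^\alpha,\qquad F_l(f)=0,\qquad \xi_{ij}=0,\qquad f_i=\varphi_i
\end{equation}
for all $\alpha$, all $l$, all $1\leq i\leq q$ and $j\in J_i$.
\end{lemm}

\begin{proof}
Let $h_i=s-i-\sigma_i(t)$. This function vanishes on $W_{i,n}$. Consider the following condition on a lifting $W_{0,n}$ of $W_0$:
\begin{quote}
$(*)$ for each $i\geq1$, the ideal of $W_{i,n}\cap W_{0,n}$ in $W_{0,n}$ is generated by $h_i$ near $s=i$.
\end{quote}

Let $\widetilde W_{0,n}$ be a lifting of $\widetilde W_0$. The morphism $\widetilde W_{0,n}\to X^0_n$ is a closed immersion, because it is one modulo the nilpotent ideal $\ki_{X^0}$. Its image is a lifting $W_{0,n}$ of $W_0$. At a point of $\widetilde W_0$ where $s=i$, the ideal of $W_{i,n}$ generates a principal ideal $(g)$ of $\ko_{X^1_n}$, and $h_i=ug$ for some $u$. On $\widetilde W_0$ both $g$ and $h_i$ generate the ideal $(s-i)$. So $u$ is a unit, and $(*)$ holds.

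Conversely, suppose that $(*)$ holds. Then the center of the blow-up cuts a Cartier divisor on $W_{0,n}$. So the inclusion $W_{0,n}\subset X^0_n$ factors in a unique way through $X^1_n$, and its image is a lifting of $\widetilde W_0$.

It remains to compare $(*)$ with \eqref{cond}. By \eqref{chart}, the projection identifies $W_{0,n}$ with $\bB_n\times\P_1$, and its divisor $h_i=0$ with $\bB_n$. So $(*)$ says that the other equations of $W_{i,n}$ vanish in $H^0(\ko_{\bB_n})=\C[[t]]/\m^n$ after the substitution $(x,y,z)=(\xi,f,\zeta)$. This gives:
\begin{enumerate}
\item[--] for $i=q+1$, that each $\xi_j$ satisfies the equations of $\ell$, and $\zeta_\alpha=f^\alpha$,
\item[--] for $i=q+2$, that each $\xi_j$ satisfies the equations of $\ell'$, and $\sum_\alpha c_{l\alpha}\zeta_\alpha=0$,
\item[--] for $i\leq q$, that $\xi_j=\xi_{ij}$ for $j\in J_i$, and $f_i=\varphi_i$.
\end{enumerate}
Since $\ell\cap\ell'$ is the reduced point $0$, these conditions are equivalent to \eqref{cond}.
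\end{proof}

\subsection{Proof of theorem \ref{thA}}\label{proofA}

By lemmas \ref{rigid} and \ref{ambrigid}, $X^0_n$ is the only marked scheme of multiplicity $n$ on $X^0$, and it has no non trivial automorphism. By proposition \ref{blow}, the marked schemes on $X^1$ correspond bijectively to the families of liftings $(W_{i,n})_{i\geq1}$, and they have no non trivial automorphism. By the same proposition, the marked schemes on $X$ correspond bijectively to such families together with a lifting of $\widetilde W_0$. They have no non trivial automorphism either.

By lemmas \ref{centers} and \ref{incidence}, these data reduce to
\[f=(\varphi_1,\dots,\varphi_q)\in\Sol_n(\Sigma)\qquad\text{and}\qquad\sigma=(\sigma_1,\dots,\sigma_q)\in A_n\ .\]
Let $X_n(f,\sigma)$ be the corresponding scheme. Every step commutes with truncation. Finally $X^0_n$ is finite over $X^0$, hence projective, and so are its blow-ups. \qed

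\medskip
By \ref{analytic}, the same proof shows that every analytic primitive multiple scheme on $X$ marked by $L$ is isomorphic, in a unique way, to a unique $X_n(f,\sigma)$.

\subsection{Normalized solutions}\label{normal}

Suppose now that $q\geq N$ and that $J_j=\{j\}$ for $j\leq N$. A solution $f$, exact or modulo $\m^n$, is \emph{normalized} if $f_j=t_j$ for $j\leq N$. In a normalized solution the first $N$ unknowns stand for the variables, so the equations can involve the variables.

Let $\bar f\in\Sol_2(\Sigma)$ be normalized, and let $f$ be any solution with linear part $\bar f$. The substitution $t_j\mapsto f_j(t_j)$ is invertible, is tangent to the identity, and preserves every $\m_J$. So there is a unique normalized solution $g$, with linear part $\bar f$, such that
\begin{equation}\label{fg}
f_i=g_i(f_1,\dots,f_N)\qquad(1\leq i\leq q)\ .
\end{equation}
An extension of a marked ribbon inherits the marking. Hence theorem \ref{thA} gives:

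\begin{coro}\label{corext}
The ribbon $X_2(\bar f,0)$ extends to multiplicity $n$ if and only if $\Sigma$ has a normalized solution modulo $\m^n$ with linear part $\bar f$.
\end{coro}

\section{Embeddings and convergent solutions}

We keep the notations of chapter 3.

\subsection{Construction of embeddings}

\begin{prop}\label{emb1}
If $f$ is a convergent solution of $\Sigma$, the schemes $X_n(f,0)$ embed in a complex manifold. If $f$ is a polynomial solution, they embed in a smooth projective variety.
\end{prop}

\begin{proof}
Take the equations of lemma \ref{centers}, with the data given by \eqref{cond} and $\sigma=0$, without truncating them. Since $X^0$ is compact, they define closed submanifolds $\kw_0,\dots,\kw_{q+2}$ of a neighborhood of $X^0$ in $V^0$. These submanifolds are transversal to $X^0$. The $\kw_i$, $i\geq1$, are disjoint. Since $f$ is a solution, $\kw_0\cap\kw_i$ is the divisor $s=i$ of $\kw_0$.

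Blow up the $\kw_i$, $i\geq1$, and then the strict transform of $\kw_0$. By transversality both blow-ups commute with restriction to $X^0_n$. We obtain a manifold $V$ containing $X$, in which $nX=X_n(f,0)$.

If $f$ is polynomial, the $\kw_i$ are smooth closed subvarieties of $V^0$. Then $V$ is a smooth quasi-projective variety, and we take a smooth projective compactification of it.
\end{proof}

\subsection{The converse}

We assume that we are in the situation of \ref{normal}.

\begin{prop}\label{emb2}
If $X_2(\bar f,0)$ embeds in a complex manifold $V$, then $\Sigma$ has a convergent normalized solution with linear part $\bar f$.
\end{prop}

\begin{proof}
By the end of \ref{proofA}, there are a formal solution $f$ with linear part $\bar f$, and series $\sigma$, such that the divisors $X_n=nX$ of $V$ are identified with the $X_n(f,\sigma)$, compatibly in $n$. Let $g$ be the normalized solution defined by \eqref{fg}. We will show that $g$ converges, by reading it on the deformations of a rational curve in $V$.

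Let $E_n\subset X_n$ be the exceptional divisor of the second blow-up. The morphism $X_n\to X^0_n$ sends it to $W_{0,n}$. So on $E_n$ we have
\begin{equation}\label{onE}
y_i=g_i(y_1,\dots,y_N)\ .
\end{equation}

\emph{Step 1: a formal family of curves.} Embed $\ell\simeq\P_1$ diagonally in $B$, and let $\infty$ be its point at infinity. All the $L_j$ restrict to $\ko_\ell(-2)$. So over $\ell$ the variety $T$ is the total space of $\ko(2)\boxtimes\ko(-1)$ on $\ell\times\P_{N-1}$. Multiplication by $e$ gives a morphism
\[\kappa:\ell\times\bB\longrightarrow T\ .\]
In the chart \eqref{chart} it is $(v,b)\mapsto((v,\dots,v),b)$. It sends $\{\infty\}\times\bB$ into the zero section, because $e(\infty)=0$.

Let $(\rho,\mu_2,\dots,\mu_N)$ be the coordinates on the chart of $\bB$ in which $t=(\rho,\rho\mu_2,\dots,\rho\mu_N)$. Let $R_n\subset\bB_n$ be the subscheme defined by the ideal $(\rho,\mu_2,\dots,\mu_N)^n$. We define a morphism $\ell\times R_n\to X^0_n$ by $\kappa$ and by
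\[y=f(t),\qquad z=\iota(f(t)),\qquad s=0\ .\]
It avoids the centers $W_i$, $i\geq1$. The inverse image of $W_{0,n}$ is the Cartier divisor $\{0\}\times R_n$. So it lifts uniquely to a morphism
\[\Gamma_n:\ell\times R_n\longrightarrow X_n\subset V\ .\]
These morphisms are compatible, and they send $\{\infty\}\times R_n$ into $X$. The curve $\Gamma_1:\ell\to X$ meets $E_1$ only at $0$, and transversally. Its projection to $Y$ is constant.

\emph{Step 2: holomorphic functions on the space of curves.} Let $H$ be the germ at $\Gamma_1$ of the space of holomorphic maps $\gamma:\ell\to V$ such that $\gamma(\infty)\in X$ (cf.\ \ref{analytic}, (i)). The functions $y_i$ are holomorphic on $X$ near $\Gamma_1(\infty)$. So
\[\eta_i(\gamma)=y_i(\gamma(\infty))\]
is a holomorphic function on $H$, which vanishes at $\Gamma_1$. We claim that
\begin{equation}\label{eta}
\eta_i=g_i(\eta_1,\dots,\eta_N)\qquad\text{in the completed local ring of }H\ .
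\end{equation}
It suffices to check this on an Artinian subspace $R\subset H$. The corresponding morphism $\gamma:\ell\times R\to V$ factors through $X_n$ for large $n$. The inverse image of $E_n$ is a divisor of $\ell\times R$ whose closed fiber is the reduced point $0$. So it is the image of a section $\tau:R\to\ell\times R$. The composition of $\gamma$ with $X_n\to X^0_n\to Y$ is constant on the closed fiber. So it takes values in an affine open set, and factors through $R$. Hence the functions $y_i$ take the same values along the sections $\tau$ and $\infty$. Now \eqref{eta} follows from \eqref{onE}.

\emph{Step 3: convergence.} The $\Gamma_n$ define a formal map $\widehat\phi:(\C^N,0)\to H$, and
\[(\eta_1,\dots,\eta_N)\circ\widehat\phi=\big(f_1(\rho),f_2(\rho\mu_2),\dots,f_N(\rho\mu_N)\big)\ .\]
The Jacobian determinant of this map is the product of $\rho^{N-1}$ and a unit. By \ref{analytic}, (ii), there is a holomorphic map $\phi:(\C^N,0)\to H$ so close to $\widehat\phi$ that $\psi=(\eta_1,\dots,\eta_N)\circ\phi$ also has a nonzero Jacobian determinant. By \eqref{eta}, the series $g_i\circ\psi=\eta_i\circ\phi$ converges. By \ref{analytic}, (iii), $g_i$ converges.
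\end{proof}

\section{The case of differential systems}

We transform a differential system $\kd$ into a constrained system in two steps. Each step adds variables, and $\m$ always denotes the ideal generated by all the variables in use.

\subsection{Elimination of the derivatives}\label{elim}

Add a variable $t'$. Let $u$ be an unknown in the variables $t_K$, and let $j\in K$. Introduce new unknowns
\[u'\in\C[[t_K]]\ ,\qquad\bar u\in\C[[t_{K\setminus\{j\}},t']]\ ,\qquad h\in\C[[t_K,t']]\ ,\]
and the equation
\begin{equation}\label{taylor}
\bar u=u+(t'-t_j)u'+(t'-t_j)^2h\ .
\end{equation}
Suppose that it holds modulo $\m^n$. Putting $t_j=t'$, we see that, modulo $\m^n$, $\bar u$ is the series obtained from $u$ by replacing $t_j$ with $t'$. Differentiating \eqref{taylor} with respect to $t'$ and putting $t'=t_j$, we then get
\[u'\equiv\partial u/\partial t_j\mod\m^{n-1}\ .\]
Conversely, for every $u$, Taylor's formula gives an exact solution of \eqref{taylor} with $u'=\partial u/\partial t_j$. It is convergent if $u$ is convergent, and polynomial if $u$ is a polynomial.

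By repeating this operation we get a system $\kd'$ without derivatives, with equations $\Phi_l(a,t,u)=0$. If $\kd_a$ has a solution to order $n$, so has $\kd'_a$. There is a constant $c_1$ such that a solution of $\kd'_a$ to order $n+c_1$ gives a solution of $\kd_a$ to order $n$. One system has a formal, convergent or polynomial solution if and only if the other has one.

\subsection{The associated constrained system}\label{assoc}

A ribbon records the linear terms of a solution. We must arrange that it records the parameter $a$, and nothing about the unknowns $u_i$ of $\kd'$.

Add two more variables $w$, $w'$, and let $N$ be the total number of variables. The unknowns of $\Sigma$, all without constant term, are the following:
\begin{enumerate}
\item[--] $y_1,\dots,y_N$, with $J_j=\{j\}$,
\item[--] a series $\omega$ in the variable $w$,
\item[--] for each $u_i$, two series $v_i$, $v'_i$ in $w$, $w'$ and the variables of $u_i$.
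\end{enumerate}
The equations are
\begin{equation}\label{sigma}
(w')^2v_i=w^2v'_i\ ,\qquad w^D\,\Phi_l\Big(\frac{\omega}{w},t,\frac{v}{w^2}\Big)=0\ ,
\end{equation}
in which each variable is to be replaced with the corresponding unknown $y_j$. The integer $D$ is chosen so that the second expression is a polynomial divisible by $w^2$.

These equations have rational coefficients and no terms of degree $\leq1$. So for every $a\in\C$ we have a normalized element $\bar f(a)\in\Sol_2(\Sigma)$, given by $\omega=aw$ and $v_i=v'_i=0$.

\begin{lemm}\label{transl}
Consider the normalized solutions of $\Sigma$ with linear part $\bar f(a)$.
\begin{enumerate}
\item[\bf 1 --] If $\kd'_a$ has a solution to order $n$, there is such a solution modulo $\m^n$.
\item[\bf 2 --] If there is such a solution modulo $\m^{n+D+2}$, then $\kd'_a$ has a solution to order $n$.
\item[\bf 3 --] There is such a solution which is formal (resp.\ convergent, polynomial) if and only if $\kd'_a$ has a formal (resp.\ convergent, polynomial) solution.
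\end{enumerate}
\end{lemm}

\begin{proof}
Given $u$, take $\omega=aw$, $v_i=w^2u_i$ and $v'_i=(w')^2u_i$. This proves {\bf 1} and one direction of {\bf 3}.

Suppose that \eqref{sigma} holds modulo $\m^{n+D+2}$. By the first equation, the monomials of $v_i$ which are not divisible by $w^2$ have degree $\geq n+D$. So $v_i\equiv w^2\widetilde u_i$ modulo $\m^{n+D}$, where $\widetilde u_i$ is a series in $w$, $w'$ and the variables of $u_i$. The second equation gives
\[w^D\Phi_l(\omega/w,t,\widetilde u)\in\m^{n+D}\ ,\qquad\text{hence}\qquad\Phi_l(\omega/w,t,\widetilde u)\in\m^n\ .\]
The series $\omega/w\in\C[[w]]$ has constant term $a$. Putting $w=w'=0$ we get a solution of $\kd'_a$ to order $n$. This proves {\bf 2}. The same argument with exact equalities proves the other direction of {\bf 3}.
\end{proof}

\subsection{Proof of theorem \ref{thB}}

Let $(X,L)$ be associated to the system $\Sigma$ of \ref{assoc}. We put
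\[X_2(a)=X_2(\bar f(a),0)\ ,\qquad c=c_1+D+2\ .\]
By \ref{elim} and lemma \ref{transl}, assertions {\bf 1} and {\bf 2} follow from theorem \ref{thA} and corollary \ref{corext}. In the same way {\bf 3} and {\bf 4} follow from propositions \ref{emb1} and \ref{emb2}.

If the lines $\ell$, $\ell'$ are defined over $\Q$, so are $X$ and $L$. The ribbon $X_2(a)$ is obtained from $X^0_2$ by two blow-ups. Their centers are given by the equations of lemma \ref{centers} and \eqref{cond}, whose coefficients are fixed polynomials in $a$ with rational coefficients. This proves the last assertion. \qed

\section{Undecidability}

Let $S\subset\N$ be recursively enumerable. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{M}, there are $k\geq1$ and a polynomial $P\in\mathbb Z[a,m_1,\dots,m_k]$ such that, for $a\in\N$,
\[a\in S\quad\Longleftrightarrow\quad P(a,m)=0\ \text{ for some }m\in\N^k\ .\]

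\subsection{The extension problem -- Proof of theorem \ref{thC}}

We apply theorem \ref{thB} to the equation
\[(1-t_1)\cdots(1-t_k)\ P\Big(a,t_1\frac{\partial}{\partial t_1},\dots,t_k\frac{\partial}{\partial t_k}\Big)u=1\ .\]
A series $u=\sum u_mt^m$ is a solution to order $n$ if and only if $P(a,m)u_m=1$ for all $m\in\N^k$ with $|m|<n$.

If $a\notin S$ there is a formal solution, so $X_2(a)$ has an infinite sequence of extensions. If $a\in S$, let $n(a)$ be the least value of $|m|$ on the zeros of $P(a,\cdot)$ in $\N^k$. There is a solution to order $n(a)$, and none to order $n(a)+1$. So the greatest multiplicity of an extension of $X_2(a)$ lies between $n(a)$ and $n(a)+c$.

A computable bound for this multiplicity would therefore bound $n(a)$, and membership in $S$ could be decided by a finite search. \qed

\medskip
The same equation can be used for complex values of $a$. For example, with $P=a(m_1+1)-m_2+m_3$ we get a family of ribbons in which $X_2(a)$ extends to all multiplicities if and only if $a\notin\Q$.

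\subsection{The embedding problem -- Proof of theorem \ref{thD}}

We use one variable $t$, unknown constants $\lambda_1,\dots,\lambda_k$, and unknown series $u_1,\dots,u_k\in\C[[t]]$. We apply theorem \ref{thB} to the system
\[(2\lambda_1+1)P(a,\lambda)=0\ ,\qquad u_j=1+\lambda_jtu_j-t^2\frac{du_j}{dt}\quad(1\leq j\leq k)\ .\]
For a given $\lambda_j\in\C$, the $j$-th differential equation has the unique formal solution
\[u_j=\sum_{n\geq0}\lambda_j(\lambda_j-1)\cdots(\lambda_j-n+1)\,t^n\ .\]
If $\lambda_j\in\N$ this is a polynomial. Otherwise the ratio $\lambda_j-n$ of two consecutive coefficients tends to infinity, and the series diverges.

Taking $\lambda_1=-1/2$ we get a formal solution for every $a$. So every $X_2(a)$ has an infinite sequence of extensions.

If $a\in S$, a zero $\lambda\in\N^k$ of $P(a,\cdot)$ gives a polynomial solution, and $X_2(a)$ embeds in a smooth projective variety. Conversely, if $X_2(a)$ embeds in a complex manifold, there is a convergent solution. Then $\lambda\in\N^k$, so $P(a,\lambda)=0$ and $a\in S$. \qed

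\begin{thebibliography}{99}
\bibitem{A1} Artin, M. \emph{On the solutions of analytic equations.} Invent. Math. 5 (1968), 277--291.
\bibitem{A2} Artin, M. \emph{Construction techniques for algebraic spaces.} Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), tome 1, 419--423.
\bibitem{BF} B\u anic\u a, C., Forster, O. \emph{Multiplicity structures on space curves.} Contemporary Mathematics 58, AMS (1986), 47--64.
\bibitem{BE} Bayer, D., Eisenbud, D. \emph{Ribbons and their canonical embeddings.} Trans. Amer. Math. Soc. 347 (1995), 719--756.
\bibitem{B} Becker, J. \emph{A counterexample to Artin approximation with respect to subrings.} Math. Ann. 230 (1977), 195--196.
\bibitem{DL} Denef, J., Lipshitz, L. \emph{Power series solutions of algebraic differential equations.} Math. Ann. 267 (1984), 213--238.
\bibitem{Do} Douady, A. \emph{Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e.} Ann. Inst. Fourier 16 (1966), 1--95.
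\bibitem{D1} Dr\'ezet, J.-M. \emph{Param\'etrisation des courbes multiples primitives.} Adv. Geom. 7 (2007), 559--612.
\bibitem{D2} Dr\'ezet, J.-M. \emph{Primitive multiple schemes.} Eur. J. Math. 7 (2021), 985--1045.
\bibitem{D3} Dr\'ezet, J.-M. \emph{Moduli of vector bundles on primitive multiple schemes.} arXiv:2202.12569.
\bibitem{D4} Dr\'ezet, J.-M. \emph{Coherent sheaves on primitive multiple schemes.} arXiv:2404.07639.
\bibitem{EH} Eakin, P., Harris, G. \emph{When $\Phi(f)$ convergent implies $f$ is convergent.} Math. Ann. 229 (1977), 201--210.
\bibitem{G} Gabrielov, A. M. \emph{Formal relations between analytic functions.} Funct. Anal. Appl. 5 (1971), 318--319.
\bibitem{H} Horikawa, E. \emph{On deformations of holomorphic maps III.} Math. Ann. 222 (1976), 275--282.
\bibitem{K} Kodaira, K. \emph{On stability of compact submanifolds of complex manifolds.} Amer. J. Math. 85 (1963), 79--94.
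\bibitem{M} Matiyasevich, Yu. \emph{Hilbert's tenth problem.} MIT Press (1993).
\bibitem{PR} Popescu, D., Rond, G. \emph{Remarks on Artin approximation with constraints.} Osaka J. Math. 56 (2019), 431--440.
\bibitem{V} Vakil, R. \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces.} Invent. Math. 164 (2006), 569--590.
\end{thebibliography}

\end{document}
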